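\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,array,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sli}{\mathcal{P}}
\newcommand{\hgon}{\mathbf{V}}
\newcommand{\tshift}{\overline{\tau}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ToSt}{ToSt}
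\DeclareMathOperator{\Sth}{Stgon}

\title[Total stability conditions via mesh relations]
{Total stability conditions via mesh relations:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Qiu and Zhang identifies the total stability conditions on the
derived category of a Dynkin quiver $Q$, modulo the double shift, with the stable
polygons of type $Q$. We give a short proof in every type other than $E_7$ and
$E_8$. In these two types the theorem is false as stated, and we give
counterexamples with integer vertices. The same proof yields the correct
statement there: the edge directions of the two cores of the polygon must also
interlace. The argument treats types $D$ and $E$ together and uses no triangles
except the Auslander--Reiten ones.

\vskip .3cm
{\parindent=0pt\it Key words: total stability, Dynkin diagram, mesh relation,
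convex polygon}
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%=========================================================
\section{Introduction}
%=========================================================
A Bridgeland stability condition \cite{B} on a triangulated category $\D$ attaches
a vector in the plane, its central charge, to every object, and singles out a
class of stable objects. The stability conditions form a complex manifold
$\Stab\D$. This paper is about the region of $\Stab\D$ in which the class of
stable objects is as large as possible.

\subsection{Total stability}
A stability condition is \emph{total} if every indecomposable object is stable.
Let $Q$ be a Dynkin quiver with $n$ vertices and Coxeter number $h$, let $\D(Q)$
be its bounded derived category, and let $\ToSt(Q)\subset\Stab\D(Q)$ be the set of
total stability conditions. Qiu \cite[Prop.~3.6]{Q} described $\ToSt(A_n)$ by
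convex $(n+1)$-gons. Qiu and Zhang found polygons for all the other types, and
their main theorem \cite[Thm.~1]{QZ} asserts that $\ToSt(Q)/[2]$ is isomorphic to
the space of \emph{stable} $h$-gons of type $Q$.

Our aim is a simpler proof of that theorem. It cannot be proved in the generality
in which it is stated, because its map is not surjective in types $E_7$ and $E_8$.
We prove it unchanged in all other types, and we determine the exact image in
these two.

\subsection{Summary of notations and results}
We identify $\CC$ with $\RR^2$, write $PP'$ for the vector $P'-P$, and put
$u\wedge v=\operatorname{Im}(\bar uv)$. A point $W$ is \emph{left of} the oriented
segment $PP'$ if $PP'\wedge PW>0$.

An \emph{$h$-gon} $\hgon$ is an $h$-periodic sequence $(V_j)_{j\in\ZZ}$ in $\CC$
with non-zero \emph{edges} $z_j=V_{j-1}V_j$. It is \emph{symmetric} if $h$ is even
and $z_{j+h/2}=-z_j$. It is \emph{positively convex} if $V_k$ is left of
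$V_{j-1}V_j$ whenever $k\not\equiv j-1,j \pmod h$. A point is \emph{inside the
level-$s$ diagonal-gon} if it is left of every $V_jV_{j+s}$. Here and below, a
formula with a free index $j$ is meant for all $j\in\ZZ$. The next two definitions
are those of \cite{QZ}.

\begin{definition}\label{def:gon}
The \emph{$h$-gons of type $Q$} are the following.
\begin{description}
\item[$A_n$] All $(n+1)$-gons.
\item[$B_n$] Symmetric $2n$-gons with a puncture at the centre.
\item[$C_n$] Symmetric $2n$-gons.
\item[$D_n$] Symmetric $2(n-1)$-gons with two punctures $B_\pm\in\CC$ whose
midpoint is the centre.
\item[$E_6$] $12$-gons with $z_j+z_{j+4}+z_{j+8}=0$ and
$z_j-z_{j-3}+z_{j-6}-z_{j-9}=0$.
\item[$E_7$] Symmetric $18$-gons with
$z_j+z_{j+1}+z_{j+6}+z_{j+7}+z_{j+12}+z_{j+13}=0$.
\item[$E_8$] Symmetric $30$-gons with $z_j+z_{j+10}+z_{j+20}=0$ and
$\sum_{i=0}^4z_{j+6i}=0$.
\item[$F_4$] Symmetric $12$-gons of type $E_6$.
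\item[$G_2$] Symmetric $6$-gons with $z_j+z_{j+2}+z_{j+4}=0$.
\end{description}
In type $E_n$ put
\begin{equation}\label{eq:cores}
  W_j=V_j+z_{j+n-2},\qquad w_j=W_{j-1}W_{j+1}.
\end{equation}
The points $W_{2j}$ are the vertices of the \emph{ice core} and the points
$W_{2j+1}$ are those of the \emph{fire core}. So the $w_j$ are edges of the two
cores in turn.
\end{definition}

\begin{definition}\label{def:stable}
An $h$-gon of type $Q$ is \emph{stable} if it is positively convex and
\begin{itemize}
\item in type $D_n$, both $B_\pm$ are inside the level-$(n-2)$ diagonal-gon;
\item in type $E_n$, all $W_j$ are inside the level-$(n-3)$ diagonal-gon;
\item in type $F_4$, it is stable of type $E_6$.
\end{itemize}
The stable $h$-gons of type $Q$, up to translation, form an open subset $\Sth(Q)$
of a complex vector space.
\end{definition}

We need one more condition.

\begin{definition}
An $h$-gon of type $E_n$ is \emph{interlaced} if $w_j\wedge w_{j+1}>0$ for all $j$.
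\end{definition}

The values of a central charge on the Auslander--Reiten orbit at the end of a
longest branch of $Q$ are the edges of a polygon, its \emph{far-end polygon}
(Definition~\ref{def:far}; see Proposition~\ref{pp:model} for the punctures).

\begin{thm}\label{thm:main}
Let $Q$ be a Dynkin quiver.
\begin{enumerate}
\item Every $h$-gon of type $Q$ is, up to translation, the far-end polygon of a
unique central charge on $\D(Q)$. For simply-laced $Q$ this charge is given on all
indecomposables by \eqref{eq:diag} and \eqref{eq:three}; otherwise it is obtained
by folding.
\item If $Q$ is not of type $E_7$ or $E_8$, then taking the far-end polygon is an
isomorphism of complex manifolds
\[
   Z_h\colon\ToSt(Q)/[2]\longrightarrow\Sth(Q).
\]
\item If $Q$ is of type $E_7$ or $E_8$, then $Z_h$ is an isomorphism onto the open
subset of interlaced polygons in $\Sth(Q)$, and this subset is proper.
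\end{enumerate}
\end{thm}

An element $s\in\CC$ acts on $\Stab\D(Q)$ and multiplies central charges by
$e^{-\mathbf{i}\pi s}$. Hence the same polygons, up to similarity, describe
$\ToSt(Q)/\CC$.

\subsection{Connection to earlier work}
The polygons, their cores and the formulas for the central charges are due to Qiu
and Zhang. We also take two ideas from \cite{QZ}: total stability makes the
polygon of an orbit convex, and phases only need to be compared along the arrows
of the Auslander--Reiten (AR) quiver. Their proof treats $D_n$, $E_6$, $E_7$ and
$E_8$ separately. It derives the relations of type $E$ from auxiliary triangles
and octahedra, draws the cores by a different tiling for each $n$, and builds the
slicing orbit by orbit. The last step is written out for $D_n$ only.

Three things shorten the argument here. The mesh relations reduce to one line of
equations \eqref{eq:four}, from which the polygons are obtained by elimination.
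One formula defines both the punctures and the cores, and three consecutive points
$W_k$ control the arrows joining the centre to the two short branches
(Lemma~\ref{lem:dict}). Finally, the slicing is constructed once for all types by
adding up angles (Proposition~\ref{pp:crit}).

The closest other work is that of Diaz, Gilbert and Kinser \cite{DGK}, which
extends \cite{K}. They show, type by type, that a stability function on the module
category of a Dynkin quiver is total if and only if it increases along every almost
split sequence with indecomposable middle term. So one expects a family of
inequalities for each of the three ends of the diagram $E_n$. Interlacing is the
family that Definition~\ref{def:stable} leaves out. Solving mesh relations along a
branch is classical, cf.\ \cite{G}. No result of \cite{DGK,K,Q,QZ} is used in our
proofs.

%=========================================================
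\section{Preliminaries}
%=========================================================
\subsection{Stability conditions}
Let $\D$ be a triangulated category with Grothendieck group $K\D\cong\ZZ^n$. A
\emph{central charge} is a homomorphism $Z\colon K\D\to\CC$. A \emph{stability
condition} $\sigma=(Z,\sli)$ is a central charge together with full additive
subcategories $\sli(\phi)$, $\phi\in\RR$, such that
\begin{itemize}
\item $Z(E)\in\RR_{>0}\,e^{\mathbf{i}\pi\phi}$ for $0\ne E\in\sli(\phi)$, and
$\sli(\phi+1)=\sli(\phi)[1]$;
\item $\Hom(\sli(\phi),\sli(\phi'))=0$ for $\phi>\phi'$;
\item each non-zero object has a finite Harder--Narasimhan (HN) filtration, with
factors in slices $\sli(\phi)$ of strictly decreasing \emph{phases} $\phi$.
\end{itemize}
The slices are abelian, and their simple objects are called \emph{stable}. In
particular, a non-zero map between non-isomorphic stable objects strictly raises
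the phase. One also imposes the support property, which is automatic here because
the indecomposables will have only finitely many classes in $K\D$.

Let $\phi^\pm_\sigma(E)$ be the extreme phases of the HN factors $A_i$ of $E$, and
let $m_\sigma(E)=\sum|Z(A_i)|$. The topology on $\Stab\D$ is that of uniform
convergence of $\phi^\pm_\sigma$ and $\log m_\sigma$ on non-zero objects. By
Bridgeland's theorem \cite[Thm.~1.2]{B}, $\sigma\mapsto Z$ is a local homeomorphism
$\Stab\D\to\Hom(K\D,\CC)$. This defines the complex structure.

\subsection{Dynkin diagrams and AR quivers}
Until Section~\ref{sec:fold}, $Q$ is simply-laced. Its diagram $\Delta$ consists
of three \emph{branches} (near, mid and far) which meet at a \emph{centre}.
Counting the centre, they have $p$, $q$ and $r$ vertices, where
\[
  (p,q,r)=(1,1,n),\quad(2,2,n-2),\quad(2,3,n-3)
\]
in types $A_n$, $D_n$, $E_n$ respectively. We allow $D_3$, which is needed for
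$B_2$. Note that $1/p+1/q+1/r>1$.

Let $\tshift$ be the inverse of the AR translation $\tau$. We use the following
standard facts on $\D(Q)$; see \cite[Ch.~I]{H}, and \cite{G,MY} for (F4).
\begin{itemize}
\item[(F1)] $\D(Q)$ is Krull--Schmidt, with finitely many indecomposables up to
shift. The classes of the indecomposable projectives form a basis of $K\D(Q)$.
\item[(F2)] The AR quiver is $\ZZ\Delta$. The projectives form a \emph{section},
that is, a copy of $\Delta$ meeting each $\tau$-orbit once. Each indecomposable
$X$ starts an AR triangle $X\to\bigoplus Y\to\tshift X\to X[1]$, where the sum is
over the arrows $X\to Y$ and the last map is non-zero.
\item[(F3)] If $X\not\cong Y$ are indecomposable and $\Hom(X,Y)\ne0$, then the AR
quiver has a path from $X$ to $Y$.
\item[(F4)] $\tshift^hX\cong X[2]$ for every indecomposable $X$.
\end{itemize}
For $A_1$, both sides of Theorem~\ref{thm:main}(2) are $\CC^*$ and the theorem is
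clear. So we assume $n\ge2$, and hence $h\ge3$.

\subsection{Convexity}
In a positively convex $h$-gon, the triangle $V_iV_jV_k$ is anticlockwise for
$i<j<k<i+h$, and the exterior angles add up to $2\pi$. Apart from this we need one
fact of plane geometry. Angles are measured anticlockwise.

\begin{lemma}\label{lem:rise}
Let $u\ne0$. Suppose that the steps $P_{i-1}P_i$ of a broken line $P_0,\dots,P_m$
are non-zero, and that the angles $\theta_i$ from $u$ to them satisfy
$0<\theta_1<\dots<\theta_m<2\pi$. Then
\[
  u\wedge P_i>\min(u\wedge P_0,\;u\wedge P_m)\qquad\text{for }0<i<m.
\]
\end{lemma}
\begin{proof}
The increment $u\wedge P_{k-1}P_k$ has the sign of $\sin\theta_k$. If
$\theta_i<\pi$, the first $i$ increments are positive. Otherwise the last $m-i$
are negative.
\end{proof}

%=========================================================
\section{\texorpdfstring{Prototype of $\ToSt$: branches and type $A_n$}
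{Prototype of ToSt: branches and type An}}\label{sec:A}
%=========================================================
\subsection{The polygons given by the branches}
\begin{setup}\label{setup}
Number the vertices of a branch $1,\dots,\ell$ from its end to the centre. Label
the objects in the $s$-th $\tau$-orbit $X^s_j$, $j\in\ZZ$, so that
$\tshift X^s_j=X^s_{j+1}$ and the arrows of the branch are
\begin{equation}\label{eq:arrows}
   X^{s-1}_j\longrightarrow X^s_j\longrightarrow X^{s-1}_{j+1},
   \qquad 2\le s\le\ell .
\end{equation}
We choose the labels so that the central object $X^\ell_j$ is the same for the
three branches. Given a complex-valued function $Z$ on the indecomposables, put
$e_j=Z(X^1_{j-1})$. For the near, mid and far branch we denote the sequence $e$ by
$a$, $b$ and $z$ respectively.
\end{setup}

\begin{lemma}\label{lem:four}
The map $Z\mapsto(a,b,z)$ is a linear bijection from the central charges to the
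triples of sequences satisfying
\begin{equation}\label{eq:four}
  \sum_{i=1}^p a_{j+i}=\sum_{i=1}^q b_{j+i}=\sum_{i=1}^r z_{j+i}
  =a_{j+1}+b_{j+1}+z_{j+r+1}.
\end{equation}
Its inverse is given on each branch by
\begin{equation}\label{eq:sum}
  Z(X^s_j)=e_{j+1}+\dots+e_{j+s}.
\end{equation}
Each of the three sequences is $h$-periodic, with sum zero over a period.
\end{lemma}
We write $d_j$ for the common value in \eqref{eq:four}. It is the charge of the
$j$-th central object.
\begin{proof}
A central charge satisfies the \emph{mesh relations}
$Z(X)+Z(\tshift X)=\sum_{X\to Y}Z(Y)$. A solution of these relations is determined
by its values on a section, and a central charge can take arbitrary values on the
projectives. So the central charges are exactly the solutions.

Put $X^0_j=0$. For $1\le s<\ell$ the mesh relations read
\[
  Z(X^{s+1}_j)=Z(X^s_j)+Z(X^s_{j+1})-Z(X^{s-1}_{j+1}),
\]
and by induction on $s$ they are equivalent to \eqref{eq:sum}. The first two
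equalities in \eqref{eq:four} say that the three branches give the same value
$d_j$ at the centre. The mesh relation at the centre is
\[
  d_j+d_{j+1}=(d_j-a_{j+1})+(d_j-b_{j+1})+(d_j-z_{j+1}).
\]
As $d_{j+1}=d_j-z_{j+1}+z_{j+r+1}$, this is the third equality.

Periodicity follows from (F4). If $S=d_1+\dots+d_h$, then $a,b,z$ have sums
$S/p,S/q,S/r$ over a period. The third equality gives $S=(1/p+1/q+1/r)S$, so $S=0$.
\end{proof}

\begin{definition}\label{def:far}
The \emph{far-end polygon} $\hgon_Z$ of a central charge $Z$ is the $h$-periodic
sequence $(V_j)$, unique up to translation, with $V_{j-1}V_j=z_j$. The \emph{area}
of an arrow $X\to Y$ is $Z(X)\wedge Z(Y)$. We call $Z$ \emph{positive} if
$\hgon_Z$ is positively convex and every arrow of the AR quiver has positive area.
\end{definition}

On the far branch, \eqref{eq:sum} becomes
\begin{equation}\label{eq:diag}
  Z(X^s_j)=V_jV_{j+s},\qquad1\le s\le r.
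\end{equation}

\begin{lemma}\label{lem:far}
If $\hgon_Z$ is positively convex, the arrows of the far branch have positive area.
\end{lemma}
\begin{proof}
By \eqref{eq:diag}, the areas of the two arrows in \eqref{eq:arrows} are twice the
signed areas of the triangles $V_jV_{j+s-1}V_{j+s}$ and $V_jV_{j+1}V_{j+s}$, where
$2\le s\le r<h$.
\end{proof}

\subsection{Positivity as total stability}
\begin{proposition}\label{pp:crit}
The set $\ToSt(Q)$ is open in $\Stab\D(Q)$, and $(Z,\sli)\mapsto Z$ induces an
isomorphism of complex manifolds from $\ToSt(Q)/[2]$ onto the open set of positive
central charges.
\end{proposition}
\begin{proof}
\textbf{Step 1.} Let $(Z,\sli)$ be total, and let $\phi(X)$ be the phase of an
indecomposable $X$. For an arrow $X\to Y$, the AR triangle gives
\begin{equation}\label{eq:phase}
  \phi(X)<\phi(Y)<\phi(\tshift X)\le\phi(X)+1,
\end{equation}
so the arrow has positive area. By (F4), the phases along a $\tau$-orbit increase
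by $2$ in $h$ steps. Hence Lemma~\ref{lem:rise} applies to $u=z_j$ and
$V_j,\dots,V_{j+h-1}$, and shows that $\hgon_Z$ is positively convex. Thus $Z$ is
positive.

By \eqref{eq:phase}, $Z$ determines $\phi(Y)-\phi(X)$ for each arrow. The AR quiver
is connected, so $Z$ determines $\phi$ up to adding one even integer. That is, $Z$
determines $\sli$ up to the action of $[2]$.

\textbf{Step 2.} Let $Z$ be positive. For an arrow $X\to Y$, let
$\pi\alpha(X,Y)\in(0,\pi)$ be the angle from $Z(X)$ to $Z(Y)$. The number
\[
   \theta(X)=\alpha(X,Y)+\alpha(Y,\tshift X)
\]
does not depend on $Y$, since $\pi\theta(X)$ is the angle in $(0,2\pi)$ from $Z(X)$
to $Z(\tshift X)$. A section is a tree, so it carries a real function $\phi$ with
\begin{equation}\label{eq:lift}
  Z(X)\in\RR_{>0}\,e^{\mathbf{i}\pi\phi(X)},\qquad\phi(Y)-\phi(X)=\alpha(X,Y)
\end{equation}
for all of its vertices $X$ and arrows $X\to Y$. Extend $\phi$ along the
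$\tau$-orbits by $\phi(\tshift X)=\phi(X)+\theta(X)$. The first condition in
\eqref{eq:lift} clearly persists. The arrows between two adjacent orbits form one
infinite path. The second condition holds for one arrow of this path, and the sum
of the conditions for any two consecutive arrows holds by construction. So it holds
for all arrows.

The shift $[1]$ preserves $\alpha$, as it negates $Z$. Therefore
$\phi(X[1])-\phi(X)$ is a constant $c$. By (F4), $2c$ is the sum of $\theta$ over
$h$ consecutive objects of any orbit. On the far-end orbit, the angles $\pi\theta$
are the exterior angles of $\hgon_Z$. Hence $c=1$.

Let $\sli(\varphi)$ consist of the finite direct sums of indecomposables $X$ with
$\phi(X)=\varphi$. By (F3), a non-zero map between non-isomorphic indecomposables
strictly raises $\phi$. This gives the vanishing of $\Hom$, and HN filtrations are
obtained by sorting indecomposable summands by phase. So $\sigma=(Z,\sli)$ is a
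stability condition. Let $X\in\sli(\varphi)$ be indecomposable, and let $Y\ne0$ be
a subobject of $X$ in $\sli(\varphi)$. Each indecomposable summand of $Y$ has a
non-zero map to $X$, and so is isomorphic to $X$. Then $|Z(Y)|\ge|Z(X)|$, which
forces $Y=X$. Thus $\sigma$ is total.

\textbf{Step 3.} Positivity amounts to finitely many strict inequalities, so it is
an open condition. Near a given positive charge, the function $\phi$ of Step~2 can
be chosen to depend continuously on $Z$. There are finitely many indecomposables up
to shift, and HN factors are direct summands, so $\sigma$ also depends continuously
on $Z$. Thus every point of $\ToSt(Q)$ lies on a continuous local section of
Bridgeland's local homeomorphism with values in $\ToSt(Q)$. Such a section has open
image. So $\ToSt(Q)$ is open, and the bijection of Steps~1 and~2 is a local
biholomorphism.
\end{proof}

\subsection{\texorpdfstring{$\ToSt$ of type $A_n$}{ToSt of type An}}
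\begin{theorem}\label{thm:A}
Theorem~\ref{thm:main} holds in type $A_n$.
\end{theorem}
\begin{proof}
Here \eqref{eq:four} says that $a_{j+1}=b_{j+1}=d_j$ and
$z_{j+1}+\dots+z_{j+n+1}=0$, which proves (1). All arrows lie in the far branch. By
Lemma~\ref{lem:far}, $Z$ is positive if and only if $\hgon_Z$ is positively convex.
Now (2) follows from Proposition~\ref{pp:crit}.
\end{proof}

%=========================================================
\section{\texorpdfstring{$\ToSt$ of types $D_n$ and $E_n$}
{ToSt of types Dn and En}}\label{sec:DE}
%=========================================================
In this section $p=2$. With $d_j=z_{j+1}+\dots+z_{j+r}=V_jV_{j+r}$, the system
\eqref{eq:four} is equivalent to
\begin{equation}\label{eq:DE}
  a_{j+1}=b_j+z_{j+r},\qquad a_{j+1}+a_{j+2}=d_j,\qquad
  b_{j+1}+\dots+b_{j+q}=d_j .
\end{equation}

\subsection{Geometric model}
\begin{construction}\label{con:W}
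For a central charge $Z$, define points $W_j=V_{j-1}+b_{j+q-1}$. We will see that
they are the punctures in type $D_n$, and that they agree with \eqref{eq:cores} in
type $E_n$.
\end{construction}

\begin{lemma}
We have
\begin{equation}\label{eq:three}
  V_jW_{j+1}=b_{j+q},\qquad V_jW_{j+2}=a_{j+2},\qquad V_jW_{j+3}=d_j-b_{j+1}.
\end{equation}
These vectors are the charges of all the indecomposables outside the far branch.
\end{lemma}
\begin{proof}
The first formula is the definition. Computing $d_{j+1}-d_j$ in two ways gives
$b_{j+q+1}-b_{j+1}=z_{j+r+1}-z_{j+1}$. So by \eqref{eq:DE},
\begin{align*}
  V_jW_{j+2}&=z_{j+1}+b_{j+q+1}=b_{j+1}+z_{j+r+1}=a_{j+2},\\
  V_jW_{j+3}&=z_{j+1}+a_{j+3}=z_{j+1}+d_{j+1}-a_{j+2}
             =d_j+z_{j+r+1}-a_{j+2}=d_j-b_{j+1}.
\end{align*}
The last claim follows from \eqref{eq:sum}, as $p=2$ and $q\in\{2,3\}$.
\end{proof}

In the next statement we let edges vanish, so that the $h$-gons of type $Q$ up to
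translation form a vector space.

\begin{proposition}\label{pp:model}
The map $Z\mapsto\hgon_Z$ is a linear isomorphism from $\Hom(K\D(Q),\CC)$ onto this
vector space, where in type $D_n$ the punctures are $B_+=W_{2j}$ and
$B_-=W_{2j+1}$, independently of $j$. In type $E_n$, the points $W_j$ are those of
\eqref{eq:cores}, and $b_j=w_j$.
\end{proposition}
\begin{proof}
The first equation in \eqref{eq:DE} eliminates $a$. Since
$d_j=d_{j-1}-z_j+z_{j+r}$, it turns the second into
$z_j+z_{j+r+1}=d_{j-1}-b_j-b_{j+1}$. So the central charges correspond to the pairs
$(b,z)$ with
\begin{equation}\label{eq:pair}
  z_j+z_{j+r+1}=
  \begin{cases}0&\text{in type }D_n,\\ b_{j+2}&\text{in type }E_n,\end{cases}
  \qquad\text{and}\qquad b_{j+1}+\dots+b_{j+q}=d_j .
\end{equation}

In type $D_n$, the first equation says that $z$ is the edge sequence of a symmetric
$2(n-1)$-gon. Put its centre at $0$, so that $d_j=-V_{j-1}-V_j$. The second
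equation then says $W_j+W_{j+1}=0$. Thus choosing $b$ is the same as choosing a
pair of opposite punctures.

In type $E_n$, the first equation eliminates $b$ and gives $W_j=V_j+z_{j+r+1}$,
which is \eqref{eq:cores}. By \eqref{eq:three},
$w_{j+2}=d_j-b_{j+1}-b_{j+3}=b_{j+2}$. Let $t$ act on sequences by
$(tz)_j=z_{j+1}$. The second equation in \eqref{eq:pair} becomes $\chi(t)z=0$,
where
\[
  \chi=(1+t+t^2)(1+t^{r+1})-(t^2+\dots+t^{r+1})
\]
is the Coxeter polynomial. The relations in Definition~\ref{def:gon} also have the
form $f(t)z=0$. In terms of the cyclotomic polynomials $\Phi_k$, we have
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l}
 &\chi&\text{the polynomials }f\\ \hline
E_6&\Phi_3\Phi_{12}&1+t^4+t^8=\Phi_3\Phi_6\Phi_{12},\quad
      t^9-t^6+t^3-1=\Phi_1\Phi_3\Phi_4\Phi_{12}\\ \hline
E_7&\Phi_2\Phi_{18}&1+t^9=\Phi_2\Phi_6\Phi_{18},\quad
      (1+t)(1+t^6+t^{12})=\Phi_2\Phi_9\Phi_{18}\\ \hline
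E_8&\Phi_{30}&1+t^{15}=\Phi_2\Phi_6\Phi_{10}\Phi_{30},\quad
      1+t^{10}+t^{20}=\Phi_3\Phi_6\Phi_{15}\Phi_{30},\\
 &&1+t^6+t^{12}+t^{18}+t^{24}=\Phi_5\Phi_{10}\Phi_{15}\Phi_{30}
\end{array}
\]
In each case $\chi$ is the greatest common divisor of the $f$. It also divides
$1+t+\dots+t^{h-1}$, the relation saying that $z$ is the edge sequence of a closed
$h$-gon. By B\'ezout's identity, $\chi(t)z=0$ if and only if $z$ is the edge
sequence of an $h$-gon of type $E_n$.
\end{proof}

\subsection{Stability of the far-end polygon}
\begin{lemma}\label{lem:dict}
A central charge $Z$ is positive if and only if the following hold.
\begin{enumerate}
\item[(i)] $\hgon_Z$ is positively convex.
\item[(ii)] $W_{j+1}$, $W_{j+2}$ and $W_{j+3}$ are left of $V_jV_{j+r}$ for all $j$.
\item[(iii)] In type $E_n$, $\hgon_Z$ is interlaced.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:far}, only the near and mid branches need attention. In a branch
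with $\ell$ vertices, the arrows into and out of the $j$-th central object have
areas
\[
  (d_j-e_{j+\ell})\wedge d_j=d_j\wedge e_{j+\ell}
  \qquad\text{and}\qquad d_j\wedge(d_j-e_{j+1}).
\]
By \eqref{eq:three}, both equal $d_j\wedge V_jW_{j+2}$ in the near branch, and they
equal $d_j\wedge V_jW_{j+1}$ and $d_j\wedge V_jW_{j+3}$ in the mid branch. Their
positivity is (ii). The only other arrows are $X^1_j\to X^2_j\to X^1_{j+1}$ in the
mid branch of $E_n$. Both have area $b_{j+1}\wedge b_{j+2}=w_{j+1}\wedge w_{j+2}$,
and their positivity is (iii).
\end{proof}

\begin{proposition}\label{pp:stable}
If $(Z,\sli)$ is total, then $\hgon_Z$ is stable, and in type $E_n$ it is
interlaced.
\end{proposition}
\begin{proof}
Conditions (i)--(iii) hold by Proposition~\ref{pp:crit}. It remains to show that
every $W_k$ is left of $V_jV_{j+r}$. In type $D_n$ this is (ii), as there are only
two punctures.

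In type $E_n$, the mid branch has paths $X^1_j\to X^2_j\to X^3_j$ and
$X^3_j\to X^2_{j+1}\to X^1_{j+2}$. So \eqref{eq:phase} and (F4) give
\[
  \phi(X^3_j)<\phi(X^1_{j+2})<\phi(X^1_{j+3})<\dots<\phi(X^1_{j+h})
  =\phi(X^1_j)+2<\phi(X^3_j)+2 .
\]
Thus the angles from $d_j$ to $w_{j+3},w_{j+4},\dots,w_{j+h+1}$ increase strictly
within $(0,2\pi)$. Apply Lemma~\ref{lem:rise}, with $u=d_j$, to the broken lines
\[
  W_{j+2},W_{j+4},\dots,W_{j+h+2}\qquad\text{and}\qquad
  W_{j+3},W_{j+5},\dots,W_{j+h+1}.
\]
Their endpoints are left of $V_jV_{j+r}$ by (ii). Hence so are all their vertices,
and these are all the $W_k$.
\end{proof}

\subsection{From stable polygons to total stability conditions}
\begin{theorem}\label{thm:DE}
The map $Z_h$ is an isomorphism of complex manifolds from $\ToSt(Q)/[2]$ onto
$\Sth(Q)$ in types $D_n$ and $E_6$, and onto the set of interlaced polygons in
$\Sth(Q)$ in types $E_7$ and $E_8$.
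\end{theorem}
\begin{proof}
By Propositions~\ref{pp:crit} and~\ref{pp:model}, $Z_h$ is an isomorphism onto the
set of polygons whose central charge is positive. These are stable, and interlaced
in type $E_n$, by Proposition~\ref{pp:stable}. Conversely, a stable polygon
satisfies (i) and (ii) of Lemma~\ref{lem:dict}, so its charge is positive as soon
as (iii) holds. In type $E_6$, \eqref{eq:pair} gives
$w_j=z_{j-2}+z_{j+2}=-z_{j+6}$, and (iii) follows from (i).
\end{proof}

%=========================================================
\section{\texorpdfstring{Exceptional types $E_7$ and $E_8$: counterexamples}
{Exceptional types E7 and E8: counterexamples}}\label{sec:ex}
%=========================================================
We now exhibit stable polygons that are not interlaced, which completes the proof
of Theorem~\ref{thm:main}(3). In both examples we list the edges $z_j$ for
$0\le j<h/4$, and define the others by
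\[
  z_{-j}=\overline{z_j},\qquad z_{j+h/2}=-z_j .
\]
The listed edges have positive real parts and strictly increasing slopes, starting
from $0$. So the polygon is positively convex.

Put the centre at the origin. The polygon and the set of core vertices are then
invariant under the reflections in the two axes, and we list only their points in
the quadrant $x\ge0\ge y$. If the diagonal $V_jV_{j+r}$ lies on the line
$\alpha x-\beta y=\gamma$, with $\alpha,\beta\ge0$ and $\gamma>0$, then being left
of it and of its mirror diagonals means $\alpha|x|+\beta|y|<\gamma$. The tables
contain one diagonal from each class of mirror images. Their last row is the
maximum $\mu$ of $\alpha|x|+\beta|y|$ over the core vertices. So the polygon is
stable if $\mu<\gamma$ in every column.

\begin{example}[Type $E_7$]\label{ex:7}
Let
\[
  z_0,\dots,z_4=(6,0),\ (4,2),\ (4,4),\ (2,3),\ (2,6).
\]
Put $s_j=z_{j-3}-z_j+z_{j+3}$. By symmetry $s_{j+3}=-s_j$, and the relations of
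type $E_7$ say $s_j+s_{j+1}=0$. They hold, as $s_0=(-2,0)$ and $s_{\pm1}=(2,0)$. We
find (see Figure~\ref{fig:7})
\begin{align*}
  V_0,\dots,V_4&=(3,-15),\ (7,-13),\ (11,-9),\ (13,-6),\ (15,0),\\
  W_0,\dots,W_4&=(1,-9),\ (5,-10),\ (7,-5),\ (9,-4),\ (9,0),
\end{align*}
\[
\begin{array}{c|ccccc}
 j&-2&-1&0&1&2\\ \hline
 (\alpha,\beta)&(2,9)&(9,16)&(5,4)&(19,6)&(1,0)\\
 \gamma&103&213&75&211&11\\
 \mu&100&205&65&195&9
\end{array}
\]
So the polygon is stable. But $w_{-1}=(6,1)$ and $w_0=(6,-1)$, and
$w_{-1}\wedge w_0=-12<0$.
\end{example}

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=.24]
\foreach \x/\y [count=\ii from 0] in
 {3/-15,7/-13,11/-9,13/-6,15/0,13/6,11/9,7/13,3/15,-3/15,-7/13,-11/9,-13/6,-15/0,-13/-6,-11/-9,-7/-13,-3/-15}
 {\coordinate (V\ii) at (\x,\y);}
\foreach \ii in {0,...,17}{
  \pgfmathtruncatemacro{\jj}{mod(\ii+1,18)}
  \pgfmathtruncatemacro{\kk}{mod(\ii+4,18)}
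  \draw[gray!60,very thin](V\ii)--(V\kk);
  \draw[thick](V\ii)--(V\jj);
  \fill (V\ii) circle (.22);}
\draw[blue](1,-9)--(7,-5)--(9,0)--(7,5)--(1,9)--(-5,10)--(-9,4)--(-9,-4)
  --(-5,-10)--cycle;
\draw[red](-1,9)--(-7,5)--(-9,0)--(-7,-5)--(-1,-9)--(5,-10)--(9,-4)--(9,4)
  --(5,10)--cycle;
\draw[blue,very thick,->,>=stealth](-5,-10)--(1,-9);
\draw[red,very thick,->,>=stealth](-1,-9)--(5,-10);
\node[blue] at (-3,-11) {$w_{-1}$};
\node[red] at (3,-11) {$w_0$};
\node[below] at (V0) {$V_0$};
\node[right] at (V4) {$V_4$};
\end{tikzpicture}
\caption{A stable $18$-gon of type $E_7$, with its length-$4$ diagonals and its two
cores, which does not come from a total stability condition}\label{fig:7}
\end{figure}

\begin{example}[Type $E_8$]\label{ex:8}
Let
\[
  z_0,\dots,z_7=(6,0),\ (4,1),\ (6,2),\ (5,3),\ (2,3),\ (3,5),\ (2,4),\ (1,5).
\]
By the symmetries, the relations of type $E_8$ reduce to $z_j=z_{j-5}+z_{j+5}$ for
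$j=0,1,2$ and $z_{j-6}+z_j+z_{j+6}=z_{j-3}+z_{j+3}$ for $j=0,1$. These hold. We find
\begin{align*}
  V_0,\dots,V_7={}&(3,-23),\ (7,-22),\ (13,-20),\ (18,-17),\\
                  &(20,-14),\ (23,-9),\ (25,-5),\ (26,0),\\
  W_{-1},\dots,W_6={}&(0,-18),\ (5,-19),\ (8,-17),\ (12,-15),\\
                  &(16,-13),\ (17,-9),\ (21,-6),\ (20,-2),
\end{align*}
\[
\begin{array}{c|cccccccc}
 j&-3&-2&-1&0&1&2&3&4\\ \hline
 (\alpha,\beta)&(0,1)&(1,5)&(9,23)&(7,10)&(17,18)&(20,13)&(22,7)&(23,3)\\
 \gamma&20&103&502&251&515&520&515&502\\
 \mu&19&100&482&242&506&498&504&501
\end{array}
\]
So the polygon is stable. But $w_6=(-1,8)$ and $w_7=(1,8)$, and
$w_6\wedge w_7=-16<0$.
\end{example}

\begin{remark}
In each example the two offending vectors are $Z(X)$ and $Z(\tshift X)$ for an
object $X$ at the end of the mid branch, so \eqref{eq:phase} cannot hold. In
\cite{QZ}, the passage from polygons to stability conditions is referred to type
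$D_n$ for $E_6$ (\S6.4), and is stated without further proof for $E_7$ and $E_8$
(\S7.3, \S8.3). However, type $D_n$ has no arrows of the kind governed by
Lemma~\ref{lem:dict}(iii). The uncorrected statement is quoted in
\cite[Thm.~2.5]{CQZ}. We have not checked whether the particular polygons
constructed there are interlaced.
\end{remark}

%=========================================================
\section{Non simply-laced types via folding}\label{sec:fold}
%=========================================================
Let $Q$ be obtained by folding a simply-laced quiver $R$ along an automorphism
$\iota$, so that $(Q,R)$ is of type $(B_n,D_{n+1})$, $(C_n,A_{2n-1})$, $(F_4,E_6)$
or $(G_2,D_4)$. Then $\D(Q)$ is the derived category of the folded species. We
recall its structure from \cite{DD1,DD2}; see also \cite[\S1]{CQ}. Its
indecomposables are the sums $\widetilde X$ over the $\iota$-orbits of
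indecomposables $X$ of $\D(R)$. Its AR quiver is the quotient by $\iota$ of that of
$\D(R)$, compatibly with $\tau$ and $[1]$. Its Grothendieck group is
$(K\D(R))^\iota$. Facts (F1)--(F4) hold, with multiplicities in the middle terms of
the AR triangles.

Hence a central charge on $\D(Q)$ is the restriction of a unique $\iota$-invariant
central charge $Z$ on $\D(R)$, and $Z(\widetilde X)$ is $Z(X)$ times the size of
the $\iota$-orbit of $X$. So the two far-end polygons agree up to a positive
scalar, and one charge is positive if and only if the other is. Multiplicities play
no part in the proof of Proposition~\ref{pp:crit}, which therefore holds for $Q$.
It follows that $\ToSt(Q)/[2]$ is isomorphic to the set of polygons in $\Sth(R)$
whose central charge is $\iota$-invariant. The next lemma thus finishes the proof
of Theorem~\ref{thm:main}.

\begin{lemma}
The $h$-gons of type $R$ with $\iota$-invariant central charge are the $h$-gons of
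type $Q$. Such a polygon is stable of type $R$ if and only if it is stable of type
$Q$.
\end{lemma}
\begin{proof}
If $R$ is of type $D$ or $E$, then $\iota$ fixes the central objects and permutes
the branches, keeping the labels of Set-up~\ref{setup}.
\begin{description}
\item[$B_n$] Invariance means $a=b$. By \eqref{eq:three} this says
$W_{j+1}=W_{j+2}$, so both punctures are at the centre. If the polygon is
positively convex, the centre is left of $V_jV_{j+n-1}$, being the midpoint of
$V_j$ and $V_{j+n}$. So the condition on the punctures is automatic.
\item[$C_n$] Here $\iota$ exchanges $X^s_j$ and $X^{2n-s}_{j+s-n}$. By
\eqref{eq:diag}, invariance means $V_jV_{j+s}=V_{j+s-n}V_{j+n}$ for all $j$ and
$s$. This says that $V_j+V_{j+n}$ is constant, that is, the polygon is symmetric.
\item[$F_4$] Invariance means $b=z$. As $b_j=-z_{j+6}$ in type $E_6$, this says
that the polygon is symmetric.
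\item[$G_2$] Invariance means $a=b=z$. Such a triple solves \eqref{eq:four} if and
only if $(1-t+t^2)z=0$. Since $1-t+t^2=\gcd(1+t^3,\,1+t^2+t^4)$, this says that the
polygon is of type $G_2$. The punctures impose no condition, as for $B_3$.\qedhere
\end{description}
\end{proof}

\begin{thebibliography}{CQZ}

\bibitem[Bri]{B}
T.~Bridgeland, Stability conditions on triangulated categories,
\textit{Ann. of Math.} \textbf{166} (2007) 317--345.

\bibitem[CQ]{CQ}
W.~Chang and Y.~Qiu, Frobenius morphisms and stability conditions,
\textit{Publ. Res. Inst. Math. Sci.} \textbf{60} (2024) 271--303.
(arXiv:1210.0243)

\bibitem[CQZ]{CQZ}
W.~Chang, Y.~Qiu and X.~Zhang, Geometric model for module categories of Dynkin
quivers via hearts of total stability conditions,
\textit{J. Algebra} \textbf{638} (2024) 57--89. (arXiv:2208.00073)

\bibitem[DD1]{DD1}
B.~Deng and J.~Du, Frobenius morphisms and representations of algebras,
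\textit{Trans. Amer. Math. Soc.} \textbf{358} (2006) 3591--3622.

\bibitem[DD2]{DD2}
B.~Deng and J.~Du, Folding derived categories with Frobenius functors,
\textit{J. Pure Appl. Algebra} \textbf{208} (2007) 1023--1050.

\bibitem[DGK]{DGK}
Y.~Diaz, C.~Gilbert and R.~Kinser, Total stability and Auslander--Reiten theory for
Dynkin quivers, arXiv:2208.02445.

\bibitem[Gab]{G}
P.~Gabriel, Auslander--Reiten sequences and representation-finite algebras, in
\textit{Representation Theory I}, Lecture Notes in Math. \textbf{831}, Springer
(1980) 1--71.

\bibitem[Hap]{H}
D.~Happel, \textit{Triangulated categories in the representation theory of finite
dimensional algebras}, London Math. Soc. Lecture Note Ser. \textbf{119}, Cambridge
University Press (1988).

\bibitem[Kin]{K}
R.~Kinser, Total stability functions for type $\mathbb{A}$ quivers,
arXiv:2002.12396.

\bibitem[MY]{MY}
J.~Miyachi and A.~Yekutieli, Derived Picard groups of finite-dimensional hereditary
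algebras, \textit{Compositio Math.} \textbf{129} (2001) 341--368.

\bibitem[Qiu]{Q}
Y.~Qiu, Global dimension function on stability conditions and Gepner equations,
\textit{Math. Z.} \textbf{303} (2023) No.~11. (arXiv:1807.00010)

\bibitem[QZ]{QZ}
Y.~Qiu and X.~Zhang, Geometric classification of total stability conditions,
arXiv:2202.00092.

\end{thebibliography}
\end{document}
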